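\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\Z{\mathbf{Z}}
\newcommand\Q{\mathbf{Q}}
\newcommand\R{\mathbf{R}}
\newcommand\C{\mathbf{C}}
\newcommand\T{\mathbf{T}}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\dist}{dist}

\title{\Large On the denominators of the rational values of a transcendental analytic function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\textbf{Abstract.}
{\small We determine how slowly the denominator of $f(b/q)$ can grow when a transcendental
analytic function $f$ is rational at all rational points of an interval. The critical order
of its logarithm is $q^2$. For entire functions of order $\rho$ and the interval $[0,1]$,
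the threshold is exactly $\frac{3}{\pi^2\rho}\,q^2\log q$.}
\end{quote}

\begin{quote}
\textbf{R\'esum\'e.}
{\small Nous d\'eterminons la croissance minimale du d\'enominateur de $f(b/q)$ lorsqu'une
fonction analytique transcendante $f$ est rationnelle en tous les points rationnels d'un
intervalle.}
\end{quote}

\noindent\textbf{Version fran\c caise abr\'eg\'ee}

\medskip

Soit $f$ une fonction analytique sur un intervalle, \`a valeurs rationnelles aux points
rationnels. Si le logarithme du d\'enominateur de $f(b/q)$ est $o(q^2)$, alors $f$ est une
fraction rationnelle. S'il est $O(q^2)$ et si $f$ est enti\`ere, alors $f$ est un polyn\^ome
(Th\'eor\`eme \ref{main} et Corollaire \ref{cor}). Ces deux \'enonc\'es sont optimaux, m\^eme
pour des bijections de $\Q$ dont on contr\^ole aussi l'inverse (Th\'eor\`eme \ref{bij}). Pour
les fonctions enti\`eres d'ordre $\rho$ et un intervalle de longueur $\ell$, le seuil exact
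est $\frac{3\ell}{\pi^2\rho}\,q^2\log q$ (Th\'eor\`emes \ref{main} et \ref{sharp}).

\par\medskip\centerline{\rule{2cm}{0.2mm}}\medskip

\section{Introduction and results}

Let $f$ be an analytic function which is rational at every rational point of an interval.
We ask how small the denominator $\den f(r)$ can be in terms of $q=\den r$. For a rational
function it is at most a power of $q$. Since Weierstrass and St\"ackel \cite{St} it has been
known that $f$ may also be entire and transcendental over $\C(z)$, and $f$ may even permute
$\Q$ (see \cite{Fr} and \cite{BS}). The problem is to find the slowest growth that a
transcendental function allows. It is the counterpart for $\Q$ of the problem that P\'olya
\cite{Po} solved for integer-valued entire functions.

In connection with Mahler's question on Liouville numbers \cite{Ma}, Marques and Moreira
\cite{MM} constructed transcendental entire functions with $\den f(r)<q^{8q^2}$ for $q>1$.
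Lombardo \cite{Lo} studied height bounds for analytic bijections of $\Q\cap[0,1]$. In the other
direction, Pila's theorem \cite{Pi} excludes polynomial growth (see also \cite{LM} and
\cite{LMMT}). Surroca \cite{Su} proved that, for arbitrarily large $N$, a compact piece of a
transcendental graph has $O(N^2)$ rational points of logarithmic height at most $N$; this
excludes $\log\den f(r)=o(q)$. To our knowledge, the critical order of $\log\den f(r)$ had
not been located more precisely than between $q$ and $q^2\log q$. We show that it is $q^2$.

\begin{theorem}\label{bij}
Let $\omega(q)$, $q\ge1$, be a nondecreasing sequence of positive numbers, with limit
$\omega_\infty\le\infty$. There is a transcendental function $f$, holomorphic in the strip
$|\mathrm{Im}\,z|<\omega_\infty/500$, which induces increasing bijections of $\R$ and of $\Q$,
and which satisfies
$$\max\{\den f(r),\ \den f^{-1}(r)\}\le q\,e^{\omega(q)q^2}$$
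for every rational number $r$ of denominator $q$. It is entire if $\omega_\infty=\infty$.
\end{theorem}

From now on, $I$ is a compact real interval of length $\ell>0$ and midpoint $\xi$. For an
infinite set $S\subset I\cap\Q$ and a function $f$ with $f(S)\subset\Q$, put
$$\sigma(S)=\liminf_{Q\to\infty}\frac{\card\{r\in S:\ \den r\le Q\}}{Q^2},$$
$$\tau(f,S)=\limsup\frac{\log\den f(r)}{q^2},\qquad
\tau^*(f,S)=\limsup\frac{\log\den f(r)}{q^2\log q},$$
where $r$ runs through $S$ and $q=\den r\to\infty$. For $S=I\cap\Q$, the classical count of
Farey fractions shows that the lower limit $\sigma(S)$ is a limit, equal to $3\ell/\pi^2$.

In Liouville's inequality, the denominators of the points $r$ would cost a factor $\log q$.
The following lemma compensates for this loss.

\begin{lemma}\label{div}
For every $m\ge1$ there is a positive integer $G_m$, with
$\log G_m\ge\frac12m^2(\log m-4.4)$, which divides $\prod_{i<j}(b_jq_i-b_iq_j)$ for any $m$
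reduced fractions $b_i/q_i$.
\end{lemma}

Indeed, modulo a prime $p$ the points $(b_i:q_i)$ fall into at most $p+1$ classes. By
convexity, at least $\frac{m^2}{2(p+1)}-\frac m2$ factors of the product are multiples of $p$.
Let $e_p$ be the least nonnegative integer not below this number, and take
$G_m=\prod_{p\le m}p^{e_p}$. The bound follows from the elementary estimates
$$\sum_{p\le m}\frac{\log p}{p}\ge\log m-2,\qquad \sum_p\frac{\log p}{p(p+1)}\le1,\qquad
\sum_{p\le m}\log p\le1.4\,m.$$

Our main result is the lower bound.

\begin{theorem}[Lower bound for the denominators]\label{main}
Let $S\subset I\cap\Q$ with $\sigma=\sigma(S)>0$, and let $R>\ell$. Let $f$ be holomorphic in
the disc $D(\xi,R)$, with $f(S)\subset\Q$, and suppose that $f$ is not a rational function.

\noindent a) We have
$\displaystyle\tau(f,S)\ge\frac\sigma2\Big(\log\frac{\sigma R}{\ell^2}-6\Big)$.

\noindent b) If $f$ is entire of order at most $\rho$, where $0<\rho<\infty$, then
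$\tau^*(f,S)\ge\sigma/\rho$.
\end{theorem}

The leading constants cannot be improved.

\begin{theorem}\label{sharp}
Let $S=I\cap\Q$.

\noindent a) For every $R>\ell$ there is a transcendental function $f$, holomorphic in
$D(\xi,R)$, with $f(S)\subset\Q$ and
$\displaystyle\tau(f,S)\le\frac{3\ell}{2\pi^2}\Big(\log\frac R\ell+30\Big)$.

\noindent b) For every $\rho>0$ there is a transcendental entire function $f$ of order $\rho$
with $f(S)\subset\Q$ and $\displaystyle\tau^*(f,S)=\frac{3\ell}{\pi^2\rho}$.
\end{theorem}

Thus the threshold in finite order is known exactly. In a disc it is
$\frac{3\ell}{2\pi^2}(\log(R/\ell)+c)$ with $-8\le c\le30$; we do not determine the bounded
term $c$. Applying Theorem \ref{main} a) to a short interval, or to a large disc, we obtain
the answer to the problem above.

\begin{corollary}\label{cor}
Let $f$ be analytic on an open real interval and rational at its rational points. If
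$\log\den f(r)=o(q^2)$, then $f$ is a rational function. If $f$ is entire and
$\log\den f(r)=O(q^2)$, then $f$ is a polynomial.
\end{corollary}

Theorem \ref{bij} shows that $o(q^2)$ cannot be replaced by $\varepsilon q^2$ for any
$\varepsilon>0$, nor $O(q^2)$ by $\omega(q)q^2$ for any $\omega$ increasing to infinity.
Theorem \ref{main} b), applied to long intervals, also shows that a transcendental entire
function satisfying the bound of \cite{MM} on all of $\Q$ must have infinite order.

The proofs use several known devices. Theorem \ref{bij} is a quantitative back-and-forth
construction of the kind found in \cite{Fr} and \cite{Lo}, with periodic corrections as in
\cite{MM}. The count in Lemma \ref{div} is that of Gallagher's larger sieve \cite{Ga};
Salberger \cite{Sal} uses such counts for determinants. For Theorem \ref{main} we take
L\"owner's multipoint form of the Hankel determinant \cite{Lw} and bound it as an
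interpolation determinant \cite{La}. As in \cite{Su}, an induction on the height then gives
one auxiliary function infinitely many zeros. The inductive step here is that of Kronecker's
rationality criterion (\cite{Sa}, chap.~I).

\section{Proof of Theorem \ref{bij}}

Let $\T=\R/\Z$, with the distance $\|x-y\|$. A set is $s$-separated if its distinct points are
at distance at least $s$. Trigonometric polynomials are real and of period $1$, and
$|T|_\infty$ is the maximum of $|T|$ on $\R$.

\begin{lemma}\label{peak}
Let $n\ge8$ be an integer, $s=4/n$ and $0<\delta\le s/2$. Let $\Lambda\subset\T$ be
$s$-separated, and let $x_0$ be at distance at least $\delta$ from $\Lambda$. There is a
trigonometric polynomial $T$ of degree at most $n$ with $T(x_0)=1$, $T=0$ on $\Lambda$, and
$|T|_\infty\le1/\delta$.
\end{lemma}

\noindent\textit{Proof.} At most one point $\lambda\in\Lambda$ satisfies
$\|\lambda-x_0\|<s/2$. Remove it if it exists, and add $x_0$. This gives an $s/2$-separated
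set $\Lambda'$. The Fej\'er kernel $K(x)=(\sin\pi nx/(n\sin\pi x))^2$ has degree $n-1$, with
$K(0)=1$ and $0\le K(x)\le\min\{1,(2n\|x\|)^{-2}\}$. In the symmetric matrix
$(K(x-y))_{x,y\in\Lambda'}$, the off-diagonal entries of each row therefore add up to at most
$2\sum_{k\ge1}(nks)^{-2}<1/2$. Hence there are real numbers $c_y$ with $\sum|c_y|\le2$ such
that $\sum c_yK(x-y)$ equals $1$ at $x_0$ and vanishes on the rest of $\Lambda'$. If $\lambda$
exists, multiply this sum by $\sin2\pi(x-\lambda)/\sin2\pi(x_0-\lambda)$, whose modulus is at
most $1/(4\delta)$. \hfill$\Box$

\medskip

Put $s_q=1/(2q^2)$ and $E_q=e^{\omega(q)q^2/4}$. Choose $q_0\ge1$ such that
\begin{equation}\label{q0}
E_q\ge10^8q^{10}\qquad\text{for all }q>q_0.
\end{equation}
We modify a function $f$ and enlarge a finite set $\Lambda\subset\Q/\Z$ step by step, keeping
the following properties.

\medskip

\noindent i) The function $f(x)-x$ is a trigonometric polynomial, and $|f'-1|_\infty\le1/2$.
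In particular, $f$ induces a bijection of $\T$.

\noindent ii) The values of $f$ on $\Lambda$ are rational, and no later step changes them.

\medskip

At the start, $f(x)=x$ and $\Lambda$ consists of the classes of denominator at most $q_0$.
For $q=q_0+1,q_0+2,\dots$ and for each $r\in[0,1)$ of denominator $q$, we perform a direct step
and then an inverse step, both said to be of level $q$.

At level $q$, call $x\in\T$ \emph{of the first kind} if it is rational with $\den x\le q$, and
\emph{of the second kind} if $f(x)$ is rational with $\den f(x)\le q$. By i), the points of each
kind form an $s_q$-separated set. Every point of $\Lambda$ will be of at least one kind.

Let $x^*=r$ in the direct step and $x^*=f^{-1}(r)$ in the inverse step. If $x^*\in\Lambda$, do
nothing. Otherwise put
$$\delta=\tfrac12\min\{s_q,\dist(x^*,\Lambda)\},\qquad d=\lceil E_q/\delta^2\rceil.$$
In the direct step, let $x=r$ and let $y$ be the least element of $d^{-1}\Z$ greater than
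$f(r)$. In the inverse step, let $y=r$ and let $x$ be the least element of $d^{-1}\Z$ greater
than $x^*$. In both cases
$$|x-x^*|\le1/d\le\delta,\qquad \dist(x,\Lambda)\ge\delta,\qquad |y-f(x)|\le2/d.$$

Apply Lemma \ref{peak}, with $n=8q^2$ and $x_0=x$, to the points of $\Lambda$ of each kind, and
let $T$ be the product of the two polynomials obtained. The correction $U=(y-f(x))T$ vanishes
on $\Lambda$ and satisfies
\begin{equation}\label{corr}
\deg U\le16q^2,\qquad |U|_\infty\le2/E_q.
\end{equation}
Replace $f$ by $f+U$ and add $x$ to $\Lambda$. Now $f(x)=y$, so $x$ is of one of the two kinds,
and $x$ and $f(x)$ both have denominator at most $d$. There are at most $2q$ steps of level $q$.
By Bernstein's inequality and (\ref{q0}), all the corrections together change $f'$ by at most
$\sum_{q>q_0}128\pi q^3/E_q<1/2$. So i) and ii) are preserved.

\medskip

We claim that every step of level $q$ which adds a point has
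\begin{equation}\label{dbound}
d\le E_q^4=e^{\omega(q)q^2}.
\end{equation}
If $\delta\ge s_q/20$, this follows at once from (\ref{q0}). Suppose that $\delta<s_q/20$, and
take $\lambda\in\Lambda$ with $\|\lambda-x^*\|=2\delta$. The point $x^*$ is of one of the two
kinds and the initial points of $\Lambda$ are of both, so $\lambda$ is not an initial point. It
was added by an earlier step, of level $q'\le q$, with parameters $\delta'$ and $d'$. In a direct
step, $r$ and $\lambda$ are distinct rational classes; in an inverse step, $r$ and $f(\lambda)$
are. Using i) in the second case, we get
$$2\delta\ge\frac1{2qd'}.$$

Suppose that $\delta'<s_q/20$. Since $s_q\le s_{q'}$, the definition of $\delta'$ shows that
some older point $\mu\in\Lambda$ satisfies $0<\|\mu-\lambda\|\le3\delta'$. The three distinct
points $x^*$, $\lambda$, $\mu$ are then within $s_q/4$ of one another. Two of them are of the
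same kind at level $q$, which is impossible. Hence $\delta'\ge s_q/20$, and so
$d'\le1601\,q^4E_q$. It follows that $1/\delta\le7000\,q^5E_q$ and $d\le10^8q^{10}E_q^3$. By
(\ref{q0}), this proves (\ref{dbound}).

\medskip

From (\ref{corr}) we have $|U(z)|\le2E_q^{-1}e^{32\pi q^2|\mathrm{Im}\,z|}$ for $z\in\C$. As
$128\pi<500$, the sum of the corrections converges locally uniformly in the strip of the
theorem. Let $f$ now denote the limit function. It satisfies $f(z+1)=f(z)+1$, and
$|f'-1|\le1/2$ on $\R$, so it is an increasing bijection of $\R$.

Let $r$ have denominator $q$. If $q\le q_0$, then $f(r)=r$. If $q>q_0$, then both $r$ and
$f^{-1}(r)$ belong to $\Lambda$ by the end of level $q$, and (\ref{dbound}) gives the required
bounds. In particular $f(\Q)=\Q$.

Finally, $g(z)=f(z)-z$ vanishes on $\Z$, and it is not identically zero because of the first
step. If $P(z,g(z))=0$ with $P\in\C[X,Y]$ irreducible, then $P(X,0)=0$. So $P$ is a constant
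multiple of $Y$, which forces $g=0$. Thus $f$ is transcendental.

\section{Proof of Theorem \ref{main}}

\subsection{Choice of the parameters}

List the elements of $S$ as reduced fractions $x_n=b_n/q_n$ with $q_1\le q_2\le\cdots$, and
write $f(x_n)=u_n/v_n$ with $v_n=\den f(x_n)$. The definition of $\sigma$ gives
\begin{equation}\label{qn}
q_n^2\le(1+o(1))\,n/\sigma.
\end{equation}
Suppose that a) or b) is false. We choose radii $R_m$, and write $M_m$ for the maximum of $|f|$
on the circle $|z-\xi|=R_m$.

If a) is false, take $\kappa>0$ and $R'\in(\ell,R)$ with
$\tau(f,S)<\kappa<\frac\sigma2(\log(\sigma R'/\ell^2)-6)$, and put $R_m=R'$. Then $M_m$ is
constant, and (\ref{qn}) gives
$$\sum_{i\le2m}\log v_i\le(2\kappa/\sigma+o(1))\,m^2.$$

If b) is false, take $\kappa>0$ and $\rho'>\rho$ with $\tau^*(f,S)<\kappa<\sigma/\rho'$, and put
$R_m=m^{1/\rho'}$. Then $\log M_m\le m$ for large $m$, and (\ref{qn}) gives
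$$\sum_{i\le2m}\log v_i\le(\kappa/\sigma+o(1))\,m^2\log m.$$

In both cases, all sufficiently large $m$ satisfy $R_m\ge\ell$, $q_{2m}^2\le3m/\sigma$ and
\begin{equation}\label{hyp}
\sum_{i\le2m}\log v_i+m\log M_m<m^2\Big(\log\frac{\sigma R_m}{\ell^2}-6\Big).
\end{equation}

\subsection{The auxiliary function}

Let $\Delta_m$ be the determinant of order $2m$ whose $i$-th row is
$$\big(1,\ x_i,\ \dots,\ x_i^{m-1},\ f(x_i),\ x_if(x_i),\ \dots,\ x_i^{m-1}f(x_i)\big).$$
We show that $\Delta_m=0$ for all large $m$.

Put $w_i=(x_i-\xi)/\ell$, so that $|w_i|\le1/2$, and write $f(\xi+\ell w)=\sum_jc_jw^j$.
Cauchy's inequalities give $|c_j|\le M_m(\ell/R_m)^j$. After triangular column operations,
$\Delta_m$ is $\ell^{m(m-1)}$ times the determinant with columns $(w_i^k)_i$ and
$(w_i^kf(x_i))_i$, for $0\le k<m$. Expanding the last $m$ columns, we obtain
$$\Delta_m=\ell^{m(m-1)}\sum_{n_0,\dots,n_{m-1}}\ \prod_{k=0}^{m-1}c_{n_k-k}\cdot
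\det\big(1,w_i,\dots,w_i^{m-1},w_i^{n_0},\dots,w_i^{n_{m-1}}\big)_i.$$
A term vanishes unless the $n_k$ are distinct and at least $m$, and in that case
$\sum_k(n_k-k)\ge m^2$. The last determinant has modulus at most $(2m)!\,2^{-\sum n_k}$, and
$\sum_{n\ge m}2^{-n}\le1$. Therefore
\begin{equation}\label{upper}
|\Delta_m|\le(2m)!\ \ell^{m(m-1)}M_m^m\,(\ell/R_m)^{m^2}.
\end{equation}

Next, multiply the $i$-th row of $\Delta_m$ by $v_iq_i^{m-1}$. We get an integer $N_m$, and
Laplace expansion along the first $m$ columns gives
$$N_m=\sum_J\pm\,W(J)\,W(J^c)\prod_{i\in J}v_i\prod_{i\in J^c}u_i,\qquad
W(J)=\prod_{\substack{i,j\in J\\ i<j}}(b_jq_i-b_iq_j).$$
Here $J$ runs through the subsets of $\{1,\dots,2m\}$ with $m$ elements, and $J^c$ is the
complement. By Lemma \ref{div}, $G_m^2$ divides $N_m$. So if $\Delta_m\ne0$, then
$$m^2(\log m-4.4)\le\log|N_m|\le\log|\Delta_m|+\sum_{i\le2m}\log v_i+m^2\log\frac{3m}\sigma.$$
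The terms $m^2\log m$ cancel. With (\ref{upper}), we find
$$\sum_{i\le2m}\log v_i+m\log M_m\ge
m^2\Big(\log\frac{\sigma R_m}{\ell^2}-4.4-\log3\Big)-O(m\log m).$$
Since $4.4+\log3<6$, this contradicts (\ref{hyp}) when $m$ is large.

Hence there is $m_0$ such that $\Delta_m=0$ for all $m\ge m_0$. For each such $m$ we obtain
polynomials $A_m,B_m\in\Q[X]$ of degree less than $m$, not both zero, with
\begin{equation}\label{interp}
B_m(x_i)f(x_i)=A_m(x_i)\qquad(1\le i\le2m).
\end{equation}
We have $B_m\ne0$, for otherwise $A_m$ would have $2m$ zeros and would vanish as well. The
auxiliary function is $F=B_{m_0}f-A_{m_0}$.

\subsection{Induction and conclusion}

For $m\ge m_0$, the polynomial $A_mB_{m+1}-A_{m+1}B_m$ has degree at most $2m-1$. By
(\ref{interp}) it vanishes at $x_1,\dots,x_{2m}$, so it is zero. By induction,
$A_m/B_m=A_{m_0}/B_{m_0}$ for all $m\ge m_0$, and therefore
$$B_mF=B_{m_0}(B_mf-A_m).$$
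The right side vanishes at $x_1,\dots,x_{2m}$, while $B_m$ has fewer than $m$ zeros. So $F$ has
more than $m$ zeros in the compact set $I\subset D(\xi,R)$, for every $m\ge m_0$. It follows that
$F=0$. Then $f=A_{m_0}/B_{m_0}$ is a rational function, contrary to the hypothesis.

\section{Proof of Theorem \ref{sharp}}

We use a Newton series whose coefficients are adjusted to make its values rational. To reach the
constants of Theorem \ref{main}, an adjustment of size $\delta$ must produce a denominator of
size about $\delta^{-1/2}$. This fails near fractions with small denominator, and we avoid those
by a random choice.

\subsection{Construction of the series}

List $I\cap\Q$ as $x_1,x_2,\dots$ by nondecreasing denominators $q_n$, so that
$n\sim3\ell q_n^2/\pi^2$. Put $w_n=(x_n-\xi)/\ell$ and $P_n(w)=\prod_{i\le n}(w-w_i)$, with
$P_0=1$.

For large $j$, the points $w_1,\dots,w_j$ are at mutual distances at least
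$1/(\ell q_j^2)\ge1/(4j)$. So the $k$-th nearest of them to $w_j$, other than $w_j$ itself, is at
distance at least $k/(8j)$. Hence, for large $j$ and $0\le i<j$,
\begin{equation}\label{Pbound}
e^{-8j}\le i!/(8j)^i\le|P_i(w_j)|\le1.
\end{equation}

Let $\lambda_n=\log(2R/\ell)$ in case a), and $\lambda_n=\rho^{-1}\log(n+1)$ in case b). Put
$$\Phi(n)=n\lambda_n,\qquad\theta_n=e^{-\Phi(n)-20n}.$$
In both cases $\lambda_n$ is nonnegative and nondecreasing, $\Phi(n)-\Phi(n-1)=O(\log(n+1))$, and
$\theta_{n+1}\le\theta_n/2$.

Let $s_0,s_1,\dots$ be independent random variables, with $s_n$ uniform on $[0,e^{-\Phi(n)}]$. We
define $t_0,t_1,\dots$ in turn. For $j\ge1$, put
$$Y_j=\sum_{n\le j-1}s_nP_n(w_j)+\sum_{n\le j-2}t_nP_n(w_j),\qquad
\delta_j=\theta_{j-1}|P_{j-1}(w_j)|.$$
Let $y_j$ be the rational number of least denominator in $[Y_j-\delta_j,Y_j+\delta_j]$, the
smallest one in case of a tie. Put $t_{j-1}=(y_j-Y_j)/P_{j-1}(w_j)$. Then $|t_n|\le\theta_n$,
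and $t_n$ depends only on $s_0,\dots,s_n$. Define
$$f(\xi+\ell w)=\sum_{n\ge0}(s_n+t_n)P_n(w).$$
The $n$-th term has modulus at most $2e^{-\Phi(n)}(|w|+1/2)^n$. So $f$ is holomorphic in
$D(\xi,R)$ in case a), and entire of order at most $\rho$ in case b). By construction,
$f(x_j)=y_j\in\Q$ for all $j$.

\subsection{The denominators}

Fix a large $j$ and put $V=(e^j/\delta_j)^{1/2}$. By (\ref{Pbound}),
\begin{equation}\label{V}
\tfrac12(\lambda_{j-1}+20)(j-1)\le\log V\le\tfrac12(\Phi(j)+29j).
\end{equation}
We bound the probability that $\den y_j>V$.

By Dirichlet's theorem there is a fraction $u/v$ with $1\le v\le V$ and $|Y_j-u/v|\le1/(vV)$. If
$\den y_j>V$, then $|Y_j-u/v|>\delta_j$, so $v<1/(\delta_jV)=Ve^{-j}$. Hence, for some power of two
$K$ with $1\le K\le Ve^{-j}$, the following event $\mathcal E_K$ occurs: the number $Y_j$ is within
$\eta=1/(KV)$ of a fraction of denominator less than $2K$.

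Fix such a $K$. Let $i$ be the least index in $\{0,\dots,j-1\}$ with $2\theta_i\le\eta$, and let
$i=j-1$ if there is none. If $i<j-1$, then $\theta_i<1/V$, that is, $(\lambda_i+20)i>\log V$. In
view of (\ref{V}), we have $i\ge j/2$ in all cases. Also $\eta<2\theta_{i-1}$, by the choice of
$i$. Put $L=e^{-\Phi(i)}|P_i(w_j)|$. Then (\ref{Pbound}) gives, for large $j$,
$$L/\eta\ge\tfrac12\exp\big(20(i-1)-8j-\Phi(i)+\Phi(i-1)\big)\ge e^j.$$

Now write
$$Y_j=Z+s_iP_i(w_j)+\sum_{n=i}^{j-2}t_nP_n(w_j).$$
The variable $Z$ involves only the $s_n$ with $n\ne i$ and the $t_n$ with $n<i$, so it is
independent of $s_i$. The last sum is either empty or of modulus at most $2\theta_i\le\eta$. Thus
$\mathcal E_K$ implies that $Z+s_iP_i(w_j)$ is within $2\eta$ of a fraction of denominator less than
$2K$.

Given $Z$, this variable is uniform on an interval of length $L$. The relevant fractions lie in an
interval of length $L+4\eta\le2L$, and their mutual distances are at least $1/(4K^2)$. There are at
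most $8K^2L+1$ of them, so
$$\Pr(\mathcal E_K)\le\frac{4\eta}L(8K^2L+1)=\frac{32K}V+\frac{4\eta}L\le36\,e^{-j}.$$
By (\ref{V}) there are $O(j\log j)$ values of $K$. The Borel--Cantelli lemma now shows that, almost
surely, all large $j$ satisfy
\begin{equation}\label{final}
\log\den f(x_j)\le\tfrac12(\Phi(j)+29j).
\end{equation}

\subsection{Conclusion}

The values $f(x_j)$ determine the coefficients $s_n+t_n$. For a given real number $c$, the
probability that $s_n+t_n=c$ is at most $\Pr(|s_n-c|\le\theta_n)\le2e^{-20n}$. So $f$ equals any one
given function with probability zero.

If $f$ is algebraic, its graph lies on an irreducible plane curve with infinitely many rational
points. Such a curve is defined over $\Q$, which leaves only countably many possibilities for $f$.
Hence $f$ is almost surely transcendental, and we may fix a transcendental $f$ satisfying
(\ref{final}).

Recall that $j\sim3\ell q_j^2/\pi^2$. In case a), the right side of (\ref{final}) is at most
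$\frac j2(\log(R/\ell)+30)$, which is the stated bound. In case b), it is asymptotic to
$$\frac{j\log j}{2\rho}\sim\frac{3\ell}{\pi^2\rho}\,q_j^2\log q_j,$$
so $\tau^*(f,S)\le3\ell/(\pi^2\rho)$. Theorem \ref{main} b) shows that equality holds and that the
order of $f$ cannot be smaller than $\rho$.

\end{document}
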